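# UNIVERSALITY OF NASH EQUILIBRIA WITH HIGH PROBABILITY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Every nonempty compact metrizable space is homeomorphic to the set of all mixed Nash equilibria of a smooth two-person game on the unit square. The game can be chosen so that this remains true under every perturbation from a prescribed compact set. Consequently the almost sure finiteness theorem of Wilson and Harsanyi fails for smooth games, and no homeomorphism type of equilibrium set is negligible. The failure also occurs in a standard random model. If the payoffs are Matérn Gaussian fields of any fixed smoothness $s\ge1$, each varying much faster in the opponent's action than in the player's own, then with high probability the game has a Hilbert cube of equilibria and an open set of equilibrium payoffs.

## 1. Introduction

Two kinds of theorem describe the Nash equilibria of a finite game. The first says that they can form almost any set. Datta (2003) realized every real algebraic variety, up to stable isomorphism, as a set of totally mixed equilibria. Levy (2016) and Vigeral and Viossat (2016) realized nonempty compact semialgebraic sets as projections of equilibrium sets. Balkenborg and Vermeulen (2019) realized them, up to homeomorphism, as entire equilibrium sets.

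The second says that these examples have probability zero. By Wilson (1971) and Harsanyi (1973), almost every finite game has a finite, odd number of equilibria. Any payoff noise with a density destroys the examples.

We show that once the players choose from an interval of actions, universality can survive noise. Let $\mathcal G$ be the Fréchet space of pairs of $C^\infty$ payoff functions on $[0,1]^2$. Write $\operatorname{NE}(G)$ for the set of mixed equilibria of $G$, with the weak topology. It is compact and metrizable, and it is nonempty by Glicksberg (1952).

**Theorem 1.** *Let $K$ be a nonempty compact metrizable space, and let $\mathcal P\subset\mathcal G$ be compact. There is a game $G\in\mathcal G$ such that $\operatorname{NE}(G+P)$ is homeomorphic to $K$ for every $P\in\mathcal P$.*

The usual substitute for "measure zero" in infinite dimensions is due to Christensen (1972) and Hunt, Sauer, and Yorke (1992). A Borel set is *shy* if some Borel probability measure vanishes on all of its translates. A property is *prevalent* if it holds outside a shy set. Anderson and Zame (2001) adapted these notions to economics, and Shannon and Zame (2002) used them to prove determinacy of competitive equilibria. Every Borel probability measure on $\mathcal G$ gives mass arbitrarily close to one to compact sets, so Theorem 1 has the following consequence.

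**Corollary 2.** *For every random element $P$ of $\mathcal G$, every nonempty compact metrizable $K$, and every $\varepsilon>0$, there is $G\in\mathcal G$ such that $\operatorname{NE}(G+P)$ is homeomorphic to $K$ with probability at least $1-\varepsilon$. Hence a topological property of equilibrium sets is prevalent in $\mathcal G$ if and only if every nonempty compact metrizable space has it.*

In Corollary 2 the game is designed to withstand the noise. In our second theorem the game is itself the noise. By a *Matérn field of smoothness $s$* we mean a centered stationary Gaussian field on $\mathbb R^2$ whose spectral density lies between two positive multiples of $(1+|\omega|^2)^{-s-1}$. Its sample paths are $C^r$ for every integer $r<s$. Gaussian fields are used to model unknown payoffs by Picheny, Binois, and Habbal (2016), and Matérn fields are used to generate random games by Marchesi, Trovò, and Gatti (2019).

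**Theorem 3.** *Fix $s\ge1$ and independent Matérn fields $\Phi_1,\Phi_2$ of smoothness $s$. Consider the game on $[0,1]^2$ with payoffs*
$$u(x,y)=\Phi_1(x,Ly),\qquad v(x,y)=\Phi_2(y,Lx).$$
*With probability tending to one as $L\to\infty$,*

(a) *its equilibrium set contains a copy of the Hilbert cube, consisting of pairs of atomless strategies supported on Cantor sets;*

(b) *its set of equilibrium payoffs contains a neighborhood of the origin in $\mathbb R^2$.*

*Moreover, for all sufficiently large $L$, every $G\in\mathcal G$, and every $\varepsilon>0$, the game $G+\varepsilon(u,v)$ satisfies* (a) *and* (b) *with positive probability.*

Every separable metrizable space embeds in the Hilbert cube. So the equilibrium set of a single random game contains a homeomorphic copy of every real algebraic variety and every compact manifold.

For games on the square, the closest earlier results we know are those of Glicksberg and Gross (1952, 1953). They prescribe the optimal strategies of a zero-sum game. Their equilibrium sets are convex, and their payoffs are not perturbed. For pure equilibria of smooth games, Dubey (1986) proved generic finiteness. Robust indeterminacy caused by infinitely many unknowns is familiar in general equilibrium theory from Kehoe and Levine (1985) and Mas-Colell (1991). Our proofs exploit the same failure of counting equations and unknowns, which Section 4 shows in its simplest form.

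## 2. Preliminaries

The players are Alice, who chooses $x$ and receives $u(x,y)$, and Bob, who chooses $y$ and receives $v(x,y)$. Their mixed strategies are Borel probability measures $\mu$ and $\nu$. Write
$$(u\nu)(x)=\int u(x,y)\,d\nu(y),\qquad (\mu v)(y)=\int v(x,y)\,d\mu(x).$$
The pair $(\mu,\nu)$ is an equilibrium exactly when $u\nu$ is maximal throughout $\operatorname{supp}\mu$ and $\mu v$ is maximal throughout $\operatorname{supp}\nu$. Equilibria of a zero-sum game are *interchangeable*: if $(\mu,\nu)$ and $(\mu^*,\nu^*)$ are equilibria, so are $(\mu^*,\nu)$ and $(\mu,\nu^*)$.

A sequence is *rapidly decreasing* if it is $O(n^{-r})$ for every $r$. A lower bound on the probability of a statement means that it holds on a measurable event of at least that probability.

We use the following standard facts; see DeVore and Lorentz (1993) and Bogachev (1998).

*Legendre polynomials.* Let $p_0=1,p_1,\dots$ be the orthonormal Legendre polynomials on $[-1,0]$. They satisfy $|p_k|\le\sqrt{2k+1}$ there. By the inequalities of Chebyshev and Markov, $|p_k^{(r)}|\le C_rk^{2r+1/2}$ on $[-1,k^{-2}]$ for $k\ge1$. The coefficients $\hat h_k=\int_{-1}^0hp_k$ decrease rapidly, uniformly for $h$ in a bounded subset of $C^\infty$.

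*Splines.* Let $b\ge0$ be the cardinal B-spline of degree $p$, supported on $[0,p+1]$. Its integer translates sum to one, and every polynomial of degree at most $p$ is a locally finite combination of them. There is a bounded function $\phi$ supported on $[0,1]$ with $\int\phi(x)b(x-i)\,dx=\delta_{i0}$. For an integer $B\ge2$, the functions $b_{n,i}(x)=b(B^nx-i)$ satisfy
$$b_{n-1,j}=\sum_iS_{ij}b_{n,i},\qquad S_{ij}\ge0,\qquad \sum_jS_{ij}=1,\qquad\sum_iS_{ij}=B.$$
Thus $S$ has operator norm at most $\sqrt B$ on $\ell^2$, and $S_{ij}>0$ implies $\operatorname{supp}b_{n,i}\subset\operatorname{supp}b_{n-1,j}$.

*Gaussian fields.* The Cameron–Martin space of a Matérn field of smoothness $s$ is the Sobolev space $H^{s+1}(\mathbb R^2)$, with an equivalent norm. Translation by an element of this space preserves null sets. If functions $e_j$ satisfy $\|\sum c_je_j\|^2\le\sum c_j^2$ in the Cameron–Martin norm, then the covariance kernel minus $\sum e_j\otimes e_j$ is positive semidefinite. Finally, a 1-Lipschitz function of a Gaussian vector with covariance at most $CI$ exceeds its mean by $x$ with probability at most $e^{-x^2/2C}$.

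## 3. Proofs

To prove Theorem 1, we encode $K$ in an infinite system of equations that tolerates errors. We then build a game that solves this system with small errors, whichever $P\in\mathcal P$ is added.

A *network* consists of smooth functions $\sigma_{nm}$ and $\varphi_{nm}\ge0$ on $[-8,8]$, for $n\ge1$ and $1\le m\le2n$, such that
$$\sum_m\|\sigma_{nm}\|_\infty\le3,\qquad \sup_n\sum_m\big(\|\sigma_{nm}\|_{C^r}+\|\varphi_{nm}\|_{C^r}\big)<\infty\quad\text{for every }r.$$
For sequences $\rho$ and $z$, put
$$\tau_n=\sum_m\rho_m\sigma_{nm}(z_m),\qquad\varphi_n=\sum_m\rho_m\varphi_{nm}(z_m).\tag{1}$$
A *$\delta$-perturbation* of the network is a system
$$z_n=\frac{\tau_n}{1+\varphi_n}+e_n\qquad(n\ge1)\tag{2}$$
in the unknown $z\in[-4,4]^{\mathbb N}$. Here $\rho_n-1$ and $e_n$ are functions of $z$ that are bounded by $\delta n^{-2}$ and are $\delta n^{-2}$-Lipschitz for the supremum norm. We give solution sets the product topology.

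**Lemma 4.** *Let $\delta=1/10$. For every nonempty compact metrizable $K$, there is a network such that the solution set of each of its $\delta$-perturbations maps continuously and bijectively onto $K$.*

The variables will form chains in which each copies the next. The errors along a chain are summable, so its limit carries exact information. Tests compare the limits with $K$, and a failed test drives every chain to a base point. A reset to a base point is also used by Vigeral and Viossat (2016).

*Proof.* Embed $K$ in $[-1,1]^{\mathbb N}$ so that $0\in K$. Let $K_d$ be its projection to the first $d$ coordinates. The $i$th *chain* consists of the indices $2^j(4i-3)$, $j\ge0$.

A *test* is a triple $(d,c,r)$, with $c\in[-4,4]^d$ and $r\in(0,1]$ rational, such that the Euclidean distance from $c$ to $K_d$ exceeds $2r$. List the tests so that each occurs infinitely often. For the $l$th entry choose $j\ge l$ with $4^{-j}<r^2/(200d)$, and put $n_i=2^j(4i-3)$ for $i\le d$. Choose a new index $m_l\equiv3\pmod4$ larger than these $n_i$, and set
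$$\sigma_{m_ln_i}(t)=\frac{(t-c_i)^2}{48d}.$$
Choose a smooth $\varphi^{(l)}\ge0$, of $C^l$ norm at most $2^{-l}$, that is positive exactly for $t<2r^2/(48d)$. The entry *fires* if $\varphi^{(l)}(z_{m_l})>0$.

Fix a smooth, odd, nondecreasing $\sigma$ with $\sigma(t)=t$ on $[-2,2]$ and $|\sigma(t)|\le\min(|t|,3)$. For each chain index $n$, set $\sigma_{n,2n}=\sigma$, and set $\varphi_{nm_l}=\varphi^{(l)}$ whenever $m_l\le n$. All other functions are zero. This defines a network.

Put $y=(z_{n_1},\dots,z_{n_d})$. Equation (2) at $m_l$ shows that $z_{m_l}$ is within $4\delta\,4^{-j}<\frac14r^2/(48d)$ of $|y-c|^2/(48d)$. Therefore:

(i) if $|y-c|<r$, the entry fires;

(ii) if $\max_i|y_i-\zeta_i|\le4^{-j}$ for some $\zeta\in K$, then $|y-c|>3r/2$, and the entry does not fire.

Let $z$ be a solution. At each chain index,
$$\Big|z_n-\frac{\sigma(z_{2n})}{1+\varphi_n}\Big|\le2\delta n^{-2}.\tag{3}$$
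Suppose some entry fires. Then $\varphi_n$ is bounded below by a positive constant for all large chain indices $n$. Iterating (3) gives $|z_n|\le\sum_{j\ge0}2\delta(2^jn)^{-2}\le n^{-2}$ at every chain index. By (ii) with $\zeta=0$, no entry fires, a contradiction.

So $\varphi_n=0$ for all $n$, and $|z_n|\le|z_{2n}|+2\delta n^{-2}$ along each chain. It follows that $|z_n|$ converges along the chain. If its limit is nonzero, (3) shows that the sign is eventually constant. Thus $z_n$ has a limit $\zeta_i$ along the $i$th chain.

If $\zeta\notin K$, then $(\zeta_1,\dots,\zeta_d)\notin K_d$ for some $d$, and this point is within $r$ of $c$ for some test $(d,c,r)$. A sufficiently late occurrence of that test fires, by (i). Hence $\zeta\in K$.

Now $|z_n|\le|\zeta_i|+n^{-2}\le2$ on the $i$th chain, so $\sigma$ acts there as the identity. Consequently
$$z_n=\zeta_i+\sum_{j\ge0}\bar e_{2^jn}(z),\qquad \bar e_n=e_n+(\rho_{2n}-1)z_{2n}.\tag{4}$$
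The sum is bounded by $3\delta n^{-2}$. So $\zeta_i$ is a uniform limit of coordinate functions, and $z\mapsto\zeta$ is continuous.

Conversely, fix $\zeta\in K$. Take equation (4) at the chain indices and equation (2) at the other indices. The right sides map $[-4,4]^{\mathbb N}$ into itself, with Lipschitz constants at most $3\delta$ and $(1+\delta)/3+4\delta$ respectively. Both are less than one, so there is exactly one fixed point. By (ii), no entry fires at this point. Its chain coordinates lie in $[-2,2]$, so it solves (2), and its limit is $\zeta$. □

**Lemma 5.** *Given a network, $\delta>0$, and a compact set $\mathcal P\subset\mathcal G$, there is $G\in\mathcal G$ with the following property. For every $P\in\mathcal P$, the set $\operatorname{NE}(G+P)$ maps continuously and bijectively onto the solution set of a $\delta$-perturbation of the network.*

Each variable will be the location of an atom in a small interval. A zero-sum game fixes the masses of the intervals, as in the gate constructions of Daskalakis, Goldberg, and Papadimitriou (2009) and Chen, Deng, and Teng (2009).

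The difficulty is that the intervals accumulate. Smoothness forces their incentives to decay faster than any power, so the Taylor polynomial of $P$ would overwhelm them. We therefore make the equilibrium itself cancel $P$ on an adjacent interval, which makes the remainder flat at the accumulation point. The extension operator used for this goes back to Mityagin (1961), and the use of moments to force a strategy to Glicksberg and Gross (1953).

*Proof.* Rescale the action interval to $[-1,1]$, and put $J_0=[-1,0]$.

*Step 1: the flat remainder.* Let $\vartheta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $k\ge1$ put $f_k(x)=p_k(x)\vartheta(k^2x)$, so that $\|f_k\|_{C^r}\le C_rk^{2r+1/2}$. The formula
$$h^\flat=h-\hat h_0-\sum_{k\ge1}\hat h_kf_k$$
defines a linear operator on $C^\infty[-1,1]$ that preserves bounded sets, and $h^\flat=0$ on $J_0$.

Let $M_r$ bound the $C^{r+1}$ norms of the payoff functions in $\mathcal P$. Let $\mathcal B=\{h:\|h\|_{C^r}\le M_r\text{ for all }r\}$. Each derivative of $h^\flat$ is $O(x^r)$ as $x\downarrow0$, for every $r$, uniformly over $h\in\mathcal B$.

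There is a smooth $g$, vanishing on $J_0$, with $g>|h^\flat|$ on $(0,1]$ for all $h\in\mathcal B$. Indeed, take a dyadic partition of unity $(\varrho_j)_{j\ge0}$ on $(0,1]$, with $\varrho_j$ supported in $[2^{-j-1},2^{1-j}]$ and $\|\varrho_j\|_{C^r}\le C_r2^{jr}$, and set
$$g=\sum_j\Big(2^{-j^2}+\sup\{|h^\flat(x)|:h\in\mathcal B,\ x\le2^{1-j}\}\Big)\varrho_j.$$

*Step 2: the game.* For $n\ge1$, parametrize $J_n=[\frac1{n+1},\frac1n]$ affinely as $x_n(t)$, $t\in[-8,8]$. Let $\chi_n$ and $\psi_n$ be smooth bumps with values in $[0,1]$ whose profiles in $t$ do not depend on $n$. We take $\chi_n=1$ for $|t|\le7$, with support in $|t|<8$. We take $\psi_n=1$ for $|t|\le5$, with support in $|t|<6$.

The positive sequences
$$a_k=k^3\Big(2^{-k}+\sup_{\mathcal B}|\hat h_k|\Big),\qquad b_n=n^{12}\Big(2^{-n}+\|g\|_{C^2(J_n)}+\sup_{\mathcal B}\|h^\flat\|_{C^2(J_n)}\Big)$$
decrease rapidly. For a small $\eta>0$, put
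$$w_n=\eta n^{-4},\qquad\gamma_n=\eta n^{-2}w_nb_n,\qquad c_n=\eta w_{2n}\gamma_n,\qquad\varepsilon=\eta^5/16.$$
Then $\varepsilon n^{-12}b_n=\eta n^{-2}c_n$. Implied constants below are independent of $\eta$, $n$, and $P$. Define
$$Z(x,y)=\sum_{k\ge1}a_kf_k(x)f_k(y)+\sum_{n\ge1}b_n(\chi_n(x)-w_n)(\chi_n(y)-w_n),$$
$$A(x,y)=-\varepsilon g(x)+\sum_n\psi_n(x)\Big[\gamma_n-c_nt^2+c_n\sum_{m\le2n}\frac{\chi_m(y)}{w_m}\big(2t\sigma_{nm}(z)-t^2\varphi_{nm}(z)\big)\Big],$$
where $x=x_n(t)$ and $y=x_m(z)$ in the respective terms. Define $\tilde A$ by the same formula, with $\sigma_{nn}(z)=z$ and with all other $\sigma$'s and all $\varphi$'s equal to zero. In every $C^r$ norm the terms of these series decrease rapidly, so the sums are smooth. Set
$$G=\varepsilon^{-1}\big(Z(x,y)+A(x,y),\ -Z(x,y)+\tilde A(y,x)\big).$$

Fix $P=(P_1,P_2)\in\mathcal P$. For mixed strategies $\mu,\nu$, put
$$h=A\nu+\varepsilon P_1\nu,\qquad\tilde h=\tilde A\mu+\varepsilon\mu P_2.$$
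Then $(\mu,\nu)\in\operatorname{NE}(G+P)$ if and only if $(\mu,\nu)$ is an equilibrium of the zero-sum game with kernel
$$Z(x,y)+h(x)-\tilde h(y).\tag{5}$$

*Step 3: an equilibrium of (5).* Since $A\nu$ vanishes on $J_0$,
$$h^\flat=N+\sum_n\psi_n(\gamma_n+c_nQ_n),\qquad N=\varepsilon\big((P_1\nu)^\flat-g\big),\qquad Q_n(t)=2\tau_nt-(1+\varphi_n)t^2.$$
Here $\tau_n=\sum_mw_m^{-1}\int\chi_m\sigma_{nm}\,d\nu$, and $\varphi_n\ge0$ is defined likewise. The function $N$ is negative on $(0,1]$, and $N_n(t)=N(x_n(t))$ has $C^2$ norm at most $\eta n^{-2}c_n$.

For any $\nu$ we have $\tau_n,\varphi_n=O(1/w_{2n})$, so $c_nQ_n=O(\eta\gamma_n)$. Hence
$$m_n:=\max_{J_n}h^\flat=\gamma_n(1+O(\eta))>0,$$
and all maximizers have $|t|<6$. Therefore $h^\flat-\sum m_n\chi_n\le0$, with equality exactly on $J_0$ and at these maximizers. The same holds for $\tilde h$, whose associated quantities we mark with tildes.

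Choose maximizers $x_n(t_n)$ of $h^\flat$ and $y_n=x_n(z_n)$ of $\tilde h^\flat$ in each $J_n$. Let $\nu^*$ have an atom of mass $w_n\rho_n$ at $y_n$ and density $q$ on $J_0$, where
$$\rho_n=1-\frac{m_n}{b_nw_n},\qquad q=1-\sum_nw_n\rho_n\Big(1+\sum_{k\ge1}f_k(y_n)p_k\Big)-\sum_{k\ge1}\frac{\hat h_k}{a_k}p_k.\tag{6}$$
In the inner sum only $k^2<n+1$ contributes. That sum and its derivative in $y_n$ are therefore $O(n^2)$ on $J_0$. Thus $\rho_n=1+O(\eta n^{-2})$ and $q=1+O(\eta)$, so $\nu^*$ is positive. Orthonormality shows that $\nu^*$ has mass one and that
$$\int f_k\,d\nu^*=-\hat h_k/a_k,\qquad\int(\chi_n-w_n)\,d\nu^*=-m_n/b_n.$$
It follows that
$$Z\nu^*+h=\text{constant}+h^\flat-\sum_nm_n\chi_n.$$

Define $\mu^*$ in the same way, with masses $w_n\tilde\rho_n$ at $x_n(t_n)$ and density $\tilde q$. In (6), use $-\tilde m_n$ and the coefficients of $-\tilde h$. Then $(\mu^*,\nu^*)$ is an equilibrium of (5).

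*Step 4: all equilibria have this form.* On $J_n$, the function $h^\flat$ is at most the strictly concave function $N_n+\gamma_n+c_nQ_n$, and the two agree for $|t|\le5$. Hence any solution $t_n\in[-5,5]$ of
$$t_n=\frac{\tau_n+N_n'(t_n)/(2c_n)}{1+\varphi_n}\tag{7}$$
is the unique maximizer. Such a solution exists when $|\tau_n|\le4$.

Suppose $(\mu,\nu)\in\operatorname{NE}(G+P)$. By interchangeability in (5), $\nu$ is supported on $J_0$ and the maximizers of $\tilde h^\flat$ in the intervals $J_n$. Also $Z(\nu-\nu^*)$ is constant on $\operatorname{supp}\mu^*$. Restricting to $J_0$ gives $\int f_k\,d(\nu-\nu^*)=0$ for all $k$. Evaluating at $x_n(t_n)$ then gives $\int\chi_n\,d(\nu-\nu^*)=0$, so $\nu(J_n)=w_n\rho_n$. The corresponding statements hold for $\mu$.

It follows that $|\tau_n|\le3+O(\eta)$. So Alice's maximizer is unique, satisfies (7), and has $|t_n|\le3+O(\eta)$. Therefore $\tilde\tau_n=\tilde\rho_nt_n$. Bob's maximizer is then also unique, and it satisfies
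$$z_n=\tilde\rho_nt_n+\tilde N_n'(z_n)/(2c_n).\tag{8}$$
Thus $\mu=\mu^*$ and $\nu=\nu^*$ off $J_0$. On $J_0$ they have the same Legendre moments, so they agree there too. For strategies of this form, $\tau_n$ and $\varphi_n$ are given by (1).

Substitute $m_n=\gamma_n+c_nQ_n(t_n)+N_n(t_n)$ in (6), and do the same in its counterpart for $\mu^*$. Together with (7) and (8), this gives a system of equations on the domain
$$|t_n|,|z_n|\le4,\qquad|\rho_n-1|,\ |\tilde\rho_n-1|,\ \|q-1\|_\infty,\ \|\tilde q-1\|_\infty\le\tfrac1{10},$$
with $q,\tilde q\in C(J_0)$. We have shown that every equilibrium solves this system. Conversely, a solution defines probability measures by (6), and its $t_n,z_n$ are maximizers by (7) and (8). By Step 3 it is an equilibrium.

*Step 5: elimination.* Throughout this domain $P_1\nu\in2\mathcal B$. A change of size $D$ in the unknowns, in the supremum norm, changes $P_1\nu$ by an element of $O(D)\mathcal B$. The same holds for $\mu P_2$. This gives the following bounds on both size and Lipschitz constant:

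- $O(\eta n^{-2})$ for the expressions for $\rho_n-1$ and $\tilde\rho_n-1$, and for the terms involving $N_n'$ and $\tilde N_n'$ in (7) and (8);
- $O(\eta)$ for the expressions for $q-1$ and $\tilde q-1$.

The remaining term in (7) is $\tau_n/(1+\varphi_n)$. It is bounded by $3.3$, depends only on $(\rho,z)$, and is $O(1)$-Lipschitz.

Fix $z$ and omit (8). For small $\eta$, the other equations define a contraction of their domain, in the supremum norm with the coordinates $t_n$ weighted by $\sqrt\eta$. Its constant is $O(\sqrt\eta)$, as is its Lipschitz constant in $z$. So they determine $t,\rho,\tilde\rho,q,\tilde q$ uniquely, as $O(1)$-Lipschitz functions of $z$.

Equation (8) now has the form (2), where $\rho_n-1$ and $e_n$ have size and Lipschitz constant $O(\eta n^{-2})$. For small $\eta$ it is a $\delta$-perturbation. Finally, $z_n=\int z\chi_n\,d\nu\big/\int\chi_n\,d\nu$ is continuous on the equilibrium set. □

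*Proof of Theorem 1.* Lemmas 4 and 5 give a continuous bijection from the compact space $\operatorname{NE}(G+P)$ onto the Hausdorff space $K$. It is a homeomorphism. □

We turn to Theorem 3, with fresh notation. We build both strategies one scale at a time. Bob uses his fine structure to make Alice's payoff constant near her support and lower elsewhere, and Alice does the same for Bob. When $L$ is large, each has many more adjustable masses than conditions to meet.

Fix an integer $p>s+1$, and put
$$M=2^{2p+1},\qquad B=M^2,\qquad\ell_m=B^{-m},\qquad N_m=(2B/3)^m.$$
Divide $[0,1]$ into $M$ equal parts, numbered from zero. On part $j$ let $\psi$ be $+1$ or $-1$ according as the binary digit sum of $j$ is even or odd. This is the Prouhet–Thue–Morse pattern. It is orthogonal to polynomials of degree at most $2p$, because integrating against it involves $2p+1$ successive finite differences. Put $\bar\psi(y)=\psi(My\bmod1)$.

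Let $\beta$ be a copy of $(y(1-y))^p$ rescaled to part $0$, minus the same copy on part $1$, normalized so that $\int\beta\psi=1$. Note that $\int\beta=0$.

The *cells of level $m$* are the $B^m$ equal closed subintervals of $[0,1]$. Write $\beta_I$ for $\beta$ transported affinely to a cell $I$ and extended by zero. The copies of $\psi$ and $\bar\psi$ on $I$ take constant values $\psi(J)$ and $\bar\psi(J)$ on each of the $B$ children $J$ of $I$.

Let $f=1$ on $[0,\frac14]$ and $f=0$ on $[\frac12,\infty)$, with $f$ affine in between. Given *controls* $t_I\in[-\frac14,\frac14]$, define *weights* $h_I$ and *activities* $a_I$. Both equal one on the cell $[0,1]$, and for a child $J$ of $I$,
$$h_J=\tfrac23h_I\big(1+t_I\psi(J)\big)\big(1+f(h_I)\bar\psi(J)\big),\qquad a_J=\begin{cases}a_I,&\bar\psi(J)=1,\\a_I\big(1-f(2h_I)\big),&\bar\psi(J)=-1.\end{cases}$$
The activity is a continuous substitute for the indicator of $h_I>0$. Let $\nu_m$ spread mass $h_I/N_m$ uniformly on each cell of level $m$.

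**Lemma 6.** *For any controls, the following hold.*

(a) *We have $0\le h_I,a_I\le1$, and $a_I=1$ whenever $h_I>0$. At level $m$, $\sum h_I=N_m$, and at most $24N_m$ cells have $a_I>0$.*

(b) *On each cell of level $m$, $\nu_{m+1}-\nu_m$ annihilates polynomials of degree at most $2p$.*

(c) *The measures $\nu_m$ converge weakly to an atomless probability measure $\nu$ whose support is a Cantor set. For $I$ of level $m$, $\int\beta_I\,d\nu=h_It_I/N_m$.*

*Proof.* Considering $h_I\le\frac12$ and $h_I\ge\frac12$ separately gives $h_J\le\frac56$. If $\bar\psi(J)=-1$ and $h_J>0$, then $h_I>\frac14$, so $a_J=a_I$. This proves the first sentence of (a) by induction.

Passing from $\nu_m$ to $\nu_{m+1}$ multiplies the density on $I$ by $(1+t_I\psi)(1+f(h_I)\bar\psi)$. The orthogonality of $\psi$ on $I$, and of $\bar\psi$ on each of its $M$ parts, gives (b). In particular mass is conserved. It also gives $\int\beta_I\,d\nu_{m+1}=h_It_I/N_m$, and by (b) later levels leave this integral unchanged.

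Let $A_m$ count the cells of level $m$ with positive activity. A child with $\bar\psi(J)=-1$ can have positive activity only if $h_I>\frac18$. So $A_{m+1}\le\frac B2(A_m+8N_m)$, and $A_m\le24N_m$ by induction.

Cell masses are preserved at later levels and are at most $1/N_m$. Hence the limit exists and is atomless. Its support has Lebesgue measure at most $24N_m\ell_m$ for every $m$, and this tends to zero. □

*Proof of Theorem 3.* Define $k$ by $B^k\le L<B^{k+1}$, and write $\Lambda_n=N_{n+k}$. Constants $c,C>0$ may depend on the laws of $\Phi_1$ and $\Phi_2$, but not on $n$ or $L$. We use the splines $b_{n,i}$ with $-p\le i<B^n$, which sum to one on $[0,1]$. For vectors, $\|\cdot\|$ is the Euclidean norm, while absolute values, positive parts, and inequalities are coordinatewise.

We describe how Bob's controls are chosen from $u$. Alice's controls are chosen from $v$ simultaneously, by the symmetric rule.

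*Step 1: splitting the field.* For $n\ge0$ and $I$ of level $n+k$, set
$$e_{I,i}(x,y)=c_0\ell_n^s\,b_{n,i}(x)\beta_I(y).$$
For fixed $n$, let $F_n(x,y)=\sum c_{I,i}e_{I,i}(x,y/L)$. Its terms have scale comparable to $\ell_n$ in both variables, and their supports have bounded overlap. Hence
$$\int\ell_n^{-2s-2}(1+\ell_n^2|\omega|^2)^p|\hat F_n|^2\,d\omega\le Cc_0^2\sum c_{I,i}^2.$$
Since $p>s+1$, we also have $\sum_n\ell_n^{2s+2}(1+\ell_n^2|\omega|^2)^{-p}\le C(1+|\omega|^2)^{-s-1}$. By Cauchy–Schwarz, $\|\sum_nF_n\|^2_{H^{s+1}}\le Cc_0^2\sum c_{I,i}^2$, where the last sum is over all levels.

Fix $c_0$ small, independently of $L$. By Section 2 we can realize $u$ as
$$u=u_0+\sum_{I,i}\xi_{I,i}e_{I,i}.\tag{9}$$
Here the $\xi_{I,i}$ are independent standard Gaussians, and $u_0$ is an independent centered Gaussian field whose covariance is dominated by that of $u$. By Kolmogorov's criterion we may take $u_0$ continuous. The series converges uniformly almost surely. Write $\xi_I=(\xi_{I,i})_i$, and take further independent standard Gaussians $\zeta_I$. Split $v$ independently in the same way.

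*Step 2: the construction.* Fix a parameter
$$\theta=(\pi_1,\pi_2,\theta_0,\theta_1,\dots)\in[-1,1]^{\mathbb N}.$$
Put
$$\alpha_n=c_0\ell_n^s\Lambda_n^{-1/2},\qquad\kappa=\alpha_n/\alpha_{n+1}=B^s\sqrt{2B/3}\ge2B,\qquad\gamma=e^{-1/2}/8.$$
All controls at levels below $k$ are zero. Stage $n\ge0$ chooses the controls at level $n+k$. When it begins, both players' weights and activities are known through that level.

For a function $W$, let $\Pi_nW$ be the vector of integrals of $W$ against $\phi_{n,i}(x)=B^n\phi(B^nx-i)$. Put $W_n=u_0\nu_{n+k}$, and set
$$w_0=\alpha_0^{-1}\Pi_0W_0-\pi_1\mathbf 1,\qquad w_n=\alpha_n^{-1}\big(\Pi_nW_n-S\Pi_{n-1}W_{n-1}\big)\quad(n\ge1).$$
The symmetric rule uses $\pi_2$ in place of $\pi_1$. Using *Alice's* activities at level $n$, put
$$d_n(i)=B^n\min_{I\text{ of level }n}\big[\operatorname{dist}(\operatorname{supp}b_{n,i},I)+1-a_I\big],\qquad D_n=2\kappa SD_{n-1}+d_n.$$

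We define vectors $X_n$ recursively, interpreting $SX_{-1}$ and $SD_{-1}$ as zero. Let $Y_n$ be the point nearest to $\kappa SX_{n-1}$ in the box $\{-D_n\le Y\le-d_n\}$. The correction we want to make is
$$H_n=Y_n-\kappa SX_{n-1}.$$
Let $\lambda_n$ be the point nearest to $H_n/(\gamma\sqrt{\Lambda_n})$ in the Euclidean ball of radius $\frac12$. For *Bob's* cells $I$ of level $n+k$, put
$$g_I=\langle\xi_I,\lambda_n\rangle+\sqrt{1-\|\lambda_n\|^2}\,\zeta_I,\qquad t_I=\frac{\sin g_I+\theta_n}8.$$
This is a correlation rule of the Hebbian kind used by Hopfield (1982). Finally set
$$Z_n=\Lambda_n^{-1/2}\sum_Ih_It_I\xi_I,\qquad E_n=w_n+Z_n-\gamma\sqrt{\Lambda_n}\,\lambda_n,\qquad X_n=Y_n+E_n.$$
By Lemma 6, this defines strategies $(\mu_\theta,\nu_\theta)$ for every $\theta$.

*Step 3: a criterion for equilibrium.* Put
$$\Psi_n=\big\|\big(|E_n|-d_n/2+p+2\big)_+\big\|,\qquad c_1=\frac{\gamma}{2\kappa\sqrt B}.$$
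We claim that if
$$\Psi_n\le c_1\sqrt{\Lambda_n}\quad\text{for all }n,\tag{10}$$
then $u\nu_\theta\le\alpha_0\pi_1$ on $[0,1]$, with equality on $\operatorname{supp}\mu_\theta$.

Every cell has a child of the same activity. Together with the nesting of spline supports, this gives
$$d_{n+1}(i)\le B\big(d_n(j)+p+2\big)\quad\text{whenever }S_{ij}>0.$$
Since $-D_n-|E_n|\le X_n\le-d_n+|E_n|$, $D_n\ge d_n$, and $\kappa\ge2B$, we obtain
$$\kappa SX_n+d_{n+1}\le\kappa S\big(|E_n|-d_n/2+p+2\big),\qquad-\kappa SX_n-D_{n+1}\le\kappa S\big(|E_n|-d_n\big).$$
These inequalities bound the amounts by which $\kappa SX_n$ leaves the next box. So $\|H_{n+1}\|\le\kappa\sqrt B\,\Psi_n$. Also $d_0=0$, so $H_0=0$.

Under (10) we therefore have $\gamma\sqrt{\Lambda_n}\lambda_n=H_n$ at every stage. Hence
$$\alpha_nX_n=S(\alpha_{n-1}X_{n-1})+\alpha_nw_n+\alpha_nZ_n.$$
Summing this recursion gives, on $[0,1]$,
$$\sum_i\alpha_nX_n(i)b_{n,i}=\sum_i(\Pi_nW_n)_ib_{n,i}-\alpha_0\pi_1+\sum_{m\le n}\sum_i\alpha_mZ_m(i)b_{m,i}.\tag{11}$$
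The first sum on the right tends to $u_0\nu_\theta$, because $W_n\to u_0\nu_\theta$ locally uniformly and $\int\phi=1$. By Lemma 6(c), the last sum is the integral against $\nu_\theta$ of the terms of the series (9) from stages up to $n$. So (11) converges to $u\nu_\theta-\alpha_0\pi_1$.

At a point $x$, the left side of (11) is a convex combination of those $\alpha_nX_n(i)$ with $x\in\operatorname{supp}b_{n,i}$. We always have $X_n(i)\le\Psi_n$. If $x\in\operatorname{supp}\mu_\theta$, then $x$ lies in a cell of activity one at every level. For the relevant $i$ this gives $d_n(i)=0$, and inductively $D_n(i)=0$. Hence $|X_n(i)|=|E_n(i)|\le\Psi_n$. Since $\alpha_n\Psi_n\le c_0c_1\ell_n^s\to0$, the claim follows.

*Step 4: the probability estimate for fixed $\theta$.* Condition on $u_0$, $v_0$, and both players' variables $\xi,\zeta$ from stages before $n$. This determines $\lambda_n$, $d_n$, and the weights at level $n+k$.

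Conditionally, the variables $g_I$ of stage $n$, for both players, are independent standard Gaussians. The vectors $\xi_I-g_I\lambda_n$ are independent of them and of each other, with covariance at most the identity. In particular, *the family of all $g_I$, over all stages, is independent of $(u_0,v_0)$*. For fixed $\theta$, this family determines all weights and activities.

Since $\sum h_I=\Lambda_n$,
$$E_n=w_n+\Lambda_n^{-1/2}\sum_Ih_It_I(\xi_I-g_I\lambda_n)+\lambda_n\Lambda_n^{-1/2}\sum_Ih_I(t_Ig_I-\gamma).\tag{12}$$
We have $\mathbb E[t_Ig_I]=\gamma$, $|t_Ig_I|\le|g_I|$, and $\sum h_I^2\le\Lambda_n$. By the tail bound for sums of independent subgaussian variables, the last term has norm greater than $x$ with probability at most $2e^{-cx^2}$. Conditionally also on the current $g_I$, the middle term is a centered Gaussian vector with covariance at most the identity.

For the first term, condition instead on the family of all $g_I$. Then $d_n$ is fixed, and $w_n$ is Gaussian. It is centered, apart from the bounded vector $-\pi_1\mathbf 1$ when $n=0$. We show that its covariance is at most $CI$.

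Covariance domination gives
$$\operatorname{Var}\iint u_0(x,y)A(x)R(y)\,dx\,dy\le\frac CL\iint\frac{|\hat A(\omega_1)|^2|\hat R(\omega_2)|^2}{(1+\omega_1^2+\omega_2^2/L^2)^{s+1}}\,d\omega.\tag{13}$$
Suppose a function $F$ is a sum of pieces $F_j$, supported on intervals of length $O(\ell)$ with bounded overlap, each orthogonal to polynomials of degree at most $p$. Integrating the pieces $p$ times, and splitting the frequency integral at $|\omega|=1/\ell$, gives
$$\int|\hat F|^2|\omega|^{-2s-2}\,d\omega\le C\ell^{2s+2}\sum_j\|F_j\|_{L^2}^2.\tag{14}$$

For a unit vector $q$ and $n\ge1$, the variable $\alpha_n\langle q,w_n\rangle$ is the integral of $u_0$ against
$$A\otimes(\nu_{n+k}-\nu_{n+k-1})+A'\otimes\nu_{n+k-1},$$
where
$$A=\sum_iq_i\phi_{n,i},\qquad A'=\sum_iq_i\Big(\phi_{n,i}-\sum_jS_{ij}\phi_{n-1,j}\Big).$$
For each of $A$ and $A'$, the squared $L^2$ norms of the summands add up to at most $C/\ell_n$. By Lemma 6(a), the densities of the measures have squared $L^2$ norm at most $CL/(\Lambda_n\ell_n)$.

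By Lemma 6(b), estimate (14) applies to the difference of densities with $\ell=\ell_n/L$. It applies to $A'$ with $\ell=\ell_n$, because splines reproduce polynomials of degree at most $p$. Thus (13) bounds the variance of each of the two terms by
$$\frac CL\cdot\ell_n^{2s+2}\cdot\frac1{\ell_n}\cdot\frac L{\Lambda_n\ell_n}\le C\alpha_n^2.$$
For $n=0$ the same bound follows directly from (13). This proves the covariance bound.

Next, for $x\ge0$,
$$\#\{i:d_n(i)\le x\}\le C(1+x)N_n.$$
For $x\ge B^n$ this is immediate. For $x<B^n$, the support of such a spline is within $x\ell_n$ of a cell of positive activity, and Lemma 6(a) applies. Hence, for fixed $d_n$, any centered Gaussian vector $V$ with covariance at most $CI$ satisfies
$$\mathbb E\big\|(|V|-d_n/4+p+2)_+\big\|^2\le C\sum_ie^{-cd_n(i)^2}\le CN_n.$$
The norm here is a 1-Lipschitz function of $V$. Apply Gaussian concentration to the first two terms of (12), each under its own conditioning, and add the bound for the third. We obtain
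$$\mathbb P\big(\Psi_n>C\sqrt{N_n}+x\big)\le Ce^{-cx^2}.$$
Now $N_n/\Lambda_n=1/N_k$ tends to zero as $L\to\infty$. So for large $L$, uniformly in $n$ and $\theta$,
$$\mathbb P\big(\Psi_n>c_1\sqrt{\Lambda_n}-1\big)\le Ce^{-c\Lambda_n}.\tag{15}$$

*Step 5: all parameters at once.* Let $\Omega$ be the event that all variables $\xi_{I,i}$ and $\zeta_I$ of each stage $n$ have absolute value at most $n+k$, that $|u_0|\le L^2$ on $[-p,1]\times[0,1]$, and that the corresponding bounds hold for $v$.

Then $\mathbb P(\Omega)\to1$. Indeed, stage $n$ has $O(B^{2(n+k)})$ variables, so a union bound gives the first condition. Under that condition the series in (9) is $O(k)$. By stationarity, the expected supremum of $|u|$ on the rectangle is $O(L)$, so Markov's inequality gives the second condition.

Put $T=B^{n+k}$. On $\Omega$, all quantities at stage $n$ are bounded by $T^C$, for every $\theta$. For $D_n$, $w_n$, $Z_n$, and $E_n$ this follows from their definitions, and for $X_n$ it follows from $|Y_n|\le D_n$.

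Each stage consists of a bounded number of vector operations in dimension at most $T^C$. These are linear maps with entries at most $T^C$, products, minima, projections onto boxes or a ball, and the functions $f$, $\sin$, and $\sqrt{1-\|\lambda\|^2}$ on $\|\lambda\|\le\frac12$. In particular, $w_n$ is linear in the weights and $\pi_1$. So each stage multiplies the Lipschitz constant in $\theta$ by at most $T^C$.

Thus on $\Omega$ the function $\Psi_n$ is $\exp(C(n+k)^2)$-Lipschitz, and it depends on only $n+3$ coordinates of $\theta$. There is therefore a deterministic net of at most $\exp(C(n+k)^3)$ parameters on which its maximum is within one of its supremum, whenever $\Omega$ occurs.

By (15), condition (10) holds for both players and all $\theta$, except with probability at most
$$\mathbb P(\Omega^c)+C\sum_{m\ge k}\exp\big(Cm^3-cN_m\big).$$
This tends to zero as $L\to\infty$.

*Step 6: the Hilbert cube.* On the remaining event, Step 3 shows that every $(\mu_\theta,\nu_\theta)$ is an equilibrium, with payoff $\alpha_0(\pi_1,\pi_2)$. This proves (b).

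All cell masses are continuous in $\theta$, so $\theta\mapsto(\mu_\theta,\nu_\theta)$ is weakly continuous. It is also injective. The equilibrium determines its payoff, and hence $(\pi_1,\pi_2)$. If two parameters first differ at $\theta_n$, they give the same $h_I$ and $g_I$ at level $n+k$ but different $t_I$. By Lemma 6(c), they give different values of $\int\beta_I\,d\nu$ for any such cell with $h_I>0$. The map is therefore an embedding of the Hilbert cube, and Lemma 6(c) completes (a).

Finally, the components of $G/\varepsilon$ extend to compactly supported smooth functions on $\mathbb R^2$, and these lie in the Cameron–Martin spaces. So $(u,v)+G/\varepsilon$ and $(u,v)$ have equivalent laws. Multiplying payoffs by $\varepsilon$ preserves (a) and (b), which proves the last assertion. □

## 4. A Special Case

If one asks only for a continuum of equilibria that survives noise, there is a short example. Let both players choose a point of the circle $\mathbb R/2\pi\mathbb Z$, and put
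$$u(x,y)=\sum_{j\ge1}b_j\cos(jx-2jy),\qquad v(x,y)=u(y,x).$$
Write a perturbation of $u$ as $P_0(y)+\operatorname{Re}\sum_{j\ge1}e^{ijx}P_j(y)$. Given a compact set of smooth perturbations, we can choose $b_j>0$ rapidly decreasing with $\sum\|P_j\|_\infty/b_j\le\frac18$ throughout that set, for both players.

With $\hat\nu(m)=\int e^{-imy}\,d\nu$, Alice is indifferent among all her actions exactly when
$$\hat\nu(2j)=-b_j^{-1}\int P_j\,d\nu\qquad(j\ge1).$$
Prescribe $\hat\nu(1),\hat\nu(3),\dots$ freely, with $\ell^1$ norm at most $\frac14$. These equations then define a contraction of the $\ell^1$ ball of radius $\frac14$ in the even coefficients. Its fixed point has norm at most $\frac18$, so it gives a positive density. The same argument applies to $\mu$.

Every perturbed game thus has an infinite-dimensional set of totally mixed equilibria. The even coefficients satisfy all the equations, and the odd ones are left over. In a finite game, each player cannot have more strategies than the other. Here, in effect, each does.

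Theorem 1 shows that the failure is not confined to large equilibrium sets. Taking $K$ to have two points gives a game with exactly two equilibria under all the prescribed perturbations. So oddness fails on a non-shy set even when finiteness holds.

## 5. Conclusion

In finite games, genericity excludes the complicated equilibrium sets produced by universality theorems. In smooth games on the square, genericity in the sense of measure excludes no topological type, and very large equilibrium sets appear in a standard random model. Theorem 1 extends to any number $N\ge2$ of players. Give each additional player the payoff $-Cx_i$, with $C$ so large that the action $0$ is strictly dominant under every perturbation in $\mathcal P$.

The probability $1-\varepsilon$ in Corollary 2 cannot in general be raised to one. Games in which each payoff has a strictly negative derivative in the player's own action form an open set, and they have a unique equilibrium. Noise of full support reaches this set with positive probability. Our results concern measure, and make no assertion about Baire category.

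Theorem 3 requires $L$ to be large, and it does not cover zero-sum games. We do not know what happens in the isotropic case $L=1$. It would be interesting to decide whether a critical value of $L$ separates almost sure finiteness from the behavior found here.
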